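\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{\bf Co-edge-regular graphs with four eigenvalues:\\ maximal coherent rank at a fixed smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Dam, Ge and Koolen asked whether co-edge-regular graphs with four distinct eigenvalues and a fixed smallest eigenvalue can have unbounded coherent rank. Whenever $m-1$ is composite, we construct infinitely many such graphs with smallest eigenvalue $-m$ and coherent rank $v^2$, where $v$ is the order. This is the largest possible rank. The first case, $-5$, is also best possible: all but finitely many co-edge-regular graphs with four distinct eigenvalues and smallest eigenvalue greater than $-5$ have coherent rank four. We deduce this from a Neumaier-type structure theorem that needs no assumption on the common-neighbour counts of edges.
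\end{abstract}

\section{Introduction}

A strongly regular graph is simple in two senses: it has three distinct eigenvalues, and its coherent closure has dimension three. If its smallest eigenvalue is fixed and its order is large, then by Neumaier's theorem \cite{N79} it is complete multipartite, a Latin square graph or a Steiner graph. This paper studies what remains of these facts for co-edge-regular graphs with four distinct eigenvalues.

Tan, Koolen and Xia \cite{TKX} conjectured that, apart from very dense graphs, the large examples are grids and clique extensions of strongly regular graphs. Ge and Koolen \cite{GK} disproved this. O \cite{O} then classified the large examples of $\lambda$-level two, where the $\lambda$-level is the number of different common-neighbour counts on edges. These graphs all have coherent rank four. In the other direction, van Dam, Ge and Koolen \cite{DGK} used a plane of order $q$ to construct examples with smallest eigenvalue $-2q-1$, $\lambda$-level at least $q+2$, and hence coherent rank at least $q+4$. They asked whether the coherent rank can be unbounded when the smallest eigenvalue is fixed.

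Our main result answers this question with the optimal rank and the optimal threshold. Write $\mathcal G$ for the class of co-edge-regular graphs with exactly four distinct eigenvalues.

\begin{thm}\label{main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $m\ge5$ be an integer such that $m-1$ is composite. Infinitely many graphs in $\mathcal G$ have smallest eigenvalue $-m$ and coherent rank $v^2$, where $v$ is the order of the graph.
\item All but finitely many graphs in $\mathcal G$ with smallest eigenvalue greater than $-5$ have coherent rank $4$. The same holds for the graphs in $\mathcal G$ with smallest eigenvalue $\theta$, if $\theta\in\{-6,-8\}$ or $\theta$ is a fixed non-integer.
\end{enumerate}
\end{thm}

Thus, for $\theta>-12$, the coherent rank is unbounded at smallest eigenvalue $\theta$ exactly when $\theta\in\{-5,-7,-9,-10,-11\}$. The only values that we leave undecided are $\theta=-1-p$ with $p\ge11$ prime. Part (ii) rests on the following theorem.

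\begin{thm}\label{structure}
For every real $m_0\ge2$ there is $v_0$ with the following property. If $G\in\mathcal G$ has order at least $v_0$ and smallest eigenvalue $-m\ge-m_0$, then $m$ is an integer, the $\lambda$-level of $G$ is at most $m$, and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The complement of $G$ is a disjoint union of at least two connected non-complete strongly regular graphs with the same parameters.
\item $G$ is a grid with unequal sides.
\item $G$ is the block graph of a resolvable Steiner system with block size $m-1$, with the classes of a resolution turned into cliques.
\item $G$ has eigenvalue $-1$, and its vertices are covered by cliques forming a partial geometric design; precisely, $G$ has an $r$-geometry in the sense of Definition~\ref{geom}.
\end{enumerate}
In cases \textup{(a)--(c)} the $\lambda$-level is two.
\end{thm}

Family (c) is due to Ge and Koolen \cite{GK}, building on Haemers and Tonchev \cite{HT}. Families (b) and (c) appear in O's classification, whose hypothesis on the $\lambda$-level we do not make. The bound on the $\lambda$-level shows that counting common neighbours, as in \cite{DGK}, cannot prove Theorem~\ref{main}(i).

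Our construction assembles a graph from many copies of a small orthogonal array, called a tile, and turns each tile into a clique. Cliques of this kind already occur in \cite{GK}, where the tile is $\F_q^3$, and in \cite{DGK}, where it is a pair of planes. The new point is to place the tiles so irregularly that the coherent closure recognizes every large clique individually.

Section~\ref{sec:pre} contains the preliminaries. Section~\ref{sec:con} defines the tiled Latin square graphs, and Section~\ref{sec:prop} determines their spectrum and coherent closure. Section~\ref{sec:str} proves Theorem~\ref{structure}, and Section~\ref{sec:app} applies it to Theorem~\ref{main}(ii). We close with some remarks in Section~\ref{sec:rem}.

\section{Preliminaries}\label{sec:pre}

\subsection{Graphs}

A $k$-regular graph of order $v$ and diameter two is \emph{co-edge-regular} if all pairs of non-adjacent vertices have the same number $\mu$ of common neighbours. Non-adjacent vertices are always understood to be distinct. For an edge $xy$, let $\lambda(x,y)$ be the number of common neighbours. The \emph{$\lambda$-level} $\Lambda(G)$ is the number of values of this function. We write $\one_C$ for the characteristic vector of a set $C$, and $e_x$ for a standard unit vector. A matrix indexed by the vertices is \emph{local} if it vanishes on all non-adjacent pairs.

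Let $G\in\mathcal G$ have adjacency matrix $A$ and eigenvalues $k>\theta_1>\theta_2>\theta_3=-m$, with spectral projections $E_0=J/v,E_1,E_2,E_3$. The product $(A-\theta_1I)(A-\theta_2I)(A-\theta_3I)$ is a non-zero multiple of $J$. So the algebra $\mathcal A$ generated by $A$ has basis $I,J,A,A^2$, and
\begin{equation}\label{const}
\text{every matrix in $\mathcal A$ is constant on the diagonal and constant on non-adjacent pairs.}
\end{equation}
We need one result of Yang and Koolen, which is also stated in \cite{KGYY}.

\begin{thm}[{\cite[Theorem 7.1]{YK}}]\label{YK}
For every real $m_0\ge2$ there is a constant $c$ such that every connected co-edge-regular graph with smallest eigenvalue at least $-m_0$ satisfies $\mu\le c$ or $v-k-1\le(m_0-1)^2/4+1$.
\end{thm}

\subsection{Coherent rank}

The \emph{coherent closure} $\mathcal W(G)$ is the least complex matrix algebra that contains $I,J,A$ and is closed under transposes and entrywise products. Its dimension is the \emph{coherent rank}, which is at most $v^2$. By polynomial interpolation, if $X\in\mathcal W(G)$ and $c\in\mathbb C$, then $\mathcal W(G)$ contains the $(0,1)$-matrix marking the entries of $X$ equal to $c$.

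\begin{lem}[{cf.\ \cite[Theorem 5.1]{vD}}]\label{two}
If $G\in\mathcal G$ and $\Lambda(G)\le2$, then $\Lambda(G)=2$ and $G$ has coherent rank $4$.
\end{lem}

\begin{proof}
The four-dimensional algebra $\mathcal A$ lies in the span of $I$, $J-I-A$ and the $\Lambda(G)$ matrices of the edge classes. It therefore equals this span, which is closed under entrywise products.
\end{proof}

\subsection{Nets and clique geometries}

We regard a \emph{net} of order $n$ and degree $r$ as a set of $n^2$ words in $[n]^r$ in which any two coordinates take each pair of values exactly once. Such a net exists whenever $n\ge r-1$ is a prime power.

Given a family of vertex sets, called \emph{lines}, we write $N$ for the incidence matrix with rows indexed by lines and columns by vertices. We put $M=N^\T N$, so that $M_{xy}$ counts the lines through $x$ and $y$. If $N$ has constant row and column sums and $NN^\T N$ is a linear combination of $N$ and $J$, the structure is a \emph{partial geometric design} \cite{BSS,N80}.

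\begin{de}\label{geom}
Let $G\in\mathcal G$ have integral smallest eigenvalue $-m$, and let $2\le r<m$. An \emph{$r$-geometry} of $G$ is a family of cliques of a common size $s$, with $r$ of them through each vertex, such that $S=A+mI-M$ satisfies
\[
NS=0,\qquad S^2=(m-1)S,
\]
and one of the following holds:
\begin{enumerate}
\item[(S)] $NN^\T=(s-t)I+tJ$, where $t$ is an integer and $m-1=t(r-1)$;
\item[(L)] $NN^\T N=sN+(m-1)J$ and $\dim\ker N^\T=r-1$.
\end{enumerate}
\end{de}

Clique extensions of Steiner graphs satisfy (S), and those of Latin square graphs satisfy (L).

\begin{lem}\label{level}
If $G$ has an $r$-geometry, then $r(m-r)$ is even and $\Lambda(G)\le r+1\le m$. If $r=2$, then $\Lambda(G)=2$.
\end{lem}

\begin{proof}
We have $(A+mI)^2=M^2+(m-1)S$, and $M^2$ is a combination of $M$ and $J$. On an edge, $S_{xy}=1-M_{xy}$. So $\lambda(x,y)$ is a function of $M_{xy}\in\{0,\dots,r\}$. From $S\one=0$, $S_{xx}=m-r$ and $S^2=(m-1)S$ we get
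\[
\sum_{y\ne x}S_{xy}=-(m-r),\qquad \sum_{y\ne x}S_{xy}^2=(r-1)(m-r).
\]
The two sums have the same parity, so $r(m-r)$ is even. If $r=2$, they add up to zero. Then $S_{xy}\in\{0,-1\}$ for $y\neq x$, so $M_{xy}\in\{1,2\}$ on edges.
\end{proof}

\section{Tiled Latin square graphs}\label{sec:con}

Let $\ell=m-1$ be composite. We can write
\[
\ell=tq,\qquad q\text{ a prime power},\qquad 2\le t\le q^{q-1}.
\]
Indeed, if $\ell=p^e$ with $p$ prime, take $t=p$. Otherwise let $q$ be the largest prime power dividing $\ell$. Then $t$ is a product of distinct integers smaller than $q$, so $t\le(q-1)!$. Put $r=q+1$.

\subsection{The tile}

Let $\mathcal C\le\F_q^r$ consist of the words $\big((\alpha+\beta\gamma)_{\gamma\in\F_q},\beta\big)$ with $\alpha,\beta\in\F_q$. It is a net of order $q$, and each of its non-zero words has exactly one zero. Put $f=e_1$ if $q=2$, and $f=e_1+e_2$ if $q\ge3$. Then $f\notin\mathcal C$. There are $q^{q-1}$ cosets of $\mathcal C$. Let $X$ be a union of $t$ different cosets, two of which are $\mathcal C$ and $\mathcal C+f$. Any two coordinates take each pair of values exactly $t$ times on $X$.

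\begin{lem}\label{conn}
Join two distinct words of $X$ if the number of coordinates in which they agree is different from $1$. The resulting graph is connected.
\end{lem}

\begin{proof}
Any word has $rq>q^2$ agreements in total with the words of $\mathcal C$. So each word outside $\mathcal C$ is joined to a word of $\mathcal C$, and it suffices to connect $\mathcal C$.

Let $\Sigma$ be the set of $d\in\mathcal C$ joined to $f$. For $c\in\mathcal C$ and $d,d'\in\Sigma$, the word $c-d+f$ is joined to both $c$ and $c-d+d'$. So it suffices to show that $\Sigma-\Sigma$ generates $\mathcal C$ additively. If $q=2$, then $\Sigma=\mathcal C$ by parity. If $q\ge3$, then $0\in\Sigma$. Also, a non-zero $d\in\mathcal C$ with $d_1=0$, $d_2\ne1$, or with $d_2=0$, $d_1\ne1$, agrees with $f$ nowhere. These words generate $\mathcal C$, because $\F_q\setminus\{1\}$ generates $\F_q$ additively.
\end{proof}

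\subsection{Weighted partitions}

Put $h=\max\{q,3\}$ and fix a set $U$ of size $qh$. Let $\mathcal P$ be the set of partitions of $U$ into $h$ parts of size $q$. A \emph{weighting} is a map $\nu$ from $\mathcal P$ to the positive integers with sum $n$. Let $\omega_\nu(u,u')$ be the total weight of the partitions in which $u$ and $u'$ lie in the same part. Thus $0<\omega_\nu(u,u')\le n$, with equality only for $u=u'$. The \emph{profile} of $(\nu,u)$ is the multiset $\{\omega_\nu(u,u'):u'\in U\}$.

\begin{lem}\label{prof}
For all large $n$ there are weightings $\nu_{i,a}$, for $i\in[r]$ and $a\in[n]$, such that the $rn|U|$ pairs $(\nu_{i,a},u)$ have pairwise different profiles.
\end{lem}

\begin{proof}
With $p=|\mathcal P|$, there are $\binom{n-1}{p-1}$ weightings. Since $h\ge3$, different $2$-subsets $\{u,u'\}$ give different linear forms $\nu\mapsto\omega_\nu(u,u')$. So these forms take pairwise different values on all but $O(n^{p-2})$ weightings. For such a weighting, different points $u,u'$ have different profiles: if $u''$ is a third point, then $\omega_\nu(u,u'')$ does not occur in the profile of $u'$.

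For distinct $u,u',u''$, the part containing $u$ may contain only $u'$, only $u''$, or neither of these two. Hence $\omega_\nu(u,u')$, $\omega_\nu(u,u'')$ and $\sum_\Pi\nu(\Pi)$ are independent linear forms. So any given profile arises from only $O(n^{p-3})$ weightings.

Now choose the weightings one at a time. At each step $O(n)$ profiles have been used, so only $O(n^{p-2})$ weightings are excluded.
\end{proof}

\subsection{The graph}

Let $n$ be a large prime power. Fix nets $\mathcal N\subseteq[n]^r$ and $\mathcal H\subseteq[h]^r$ of orders $n$ and $h$, and weightings as in Lemma~\ref{prof}. Write $\omega_{i,a}$ for $\omega_{\nu_{i,a}}$.

For each $z\in\mathcal N$ and $i\in[r]$ choose a bijection $\pi_{z,i}:[h]\times\F_q\to U$. It determines a member of $\mathcal P$, with parts $\pi_{z,i}(\{j\}\times\F_q)$. We make the choices so that each $\Pi\in\mathcal P$ arises from exactly $\nu_{i,a}(\Pi)$ of the $n$ words $z$ with $z_i=a$.

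\begin{de}\label{graph}
The \emph{tiled Latin square graph} $\Gamma$ has vertex set $\mathcal N\times\mathcal H\times X$. For a vertex $x=(z,y,\xi)$ put $u_i(x)=\pi_{z,i}(y_i,\xi_i)$. The \emph{line} $L(i,a,u)$, of \emph{direction} $i$, consists of the vertices with $z_i=a$ and $u_i(x)=u$. The vertices with given $z$ form a \emph{cell}, and those with given $(z,y)$ form a \emph{tile}. Two distinct vertices are adjacent if they lie in a common tile or on a common line.
\end{de}

Put $n'=qhn$. There are $v=tn'^2$ vertices, and each direction partitions them into $n'$ lines of size $s=tn'$. A line meets a tile in $0$ or $\ell$ vertices. Two lines of different directions determine first $z$ and then $y$. So exactly one tile meets both of them, and they share $t$ vertices, all in that tile.

\section{Properties of tiled Latin square graphs}\label{sec:prop}

\subsection{The spectrum}

We state the spectral calculation in a form that will be used again in Section~\ref{sec:rem}.

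\begin{lem}\label{tiling}
Suppose that each of $v$ vertices is on $r$ lines, all lines have size $s>\ell$, and $NN^\T N=sN+\ell J$. Suppose that the vertices are partitioned into tiles, and that vertices in different tiles share at most one line. Suppose also that, for each tile, the incidence matrix $N_0$ of the non-empty traces of lines has row sums $\ell$ and satisfies $N_0N_0^\T N_0=\ell N_0+\ell J$. Join two vertices if they share a tile or a line. Then
\begin{equation}\label{square}
(A+I)^2=(s-\ell)M-\ell(A+I)+r\ell J.
\end{equation}
With $m=\ell+1$, $f_1=rv/s-r$ and $v'=(r-1)v/\ell$, the spectrum is
\[
\{[rs-m]^1,\ [s-m]^{f_1},\ [-1]^{v-v'},\ [-m]^{v'-f_1-1}\}.
\]
\end{lem}

\begin{proof}
We have $A+I=M-B$, where $B$ is block diagonal with one block $B_0=N_0^\T N_0-J$ for each tile. The hypotheses give $N_0B_0=\ell N_0$. The columns of $B_0$ lie in $\col N_0^\T$, so $B_0^2=\ell B_0$. Hence $NB=\ell N$ and $B^2=\ell B$. Together with $M^2=sM+r\ell J$, this gives \eqref{square}.

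By taking traces, $M$ has non-zero eigenvalues $rs$ and $s$ with multiplicities $1$ and $f_1$, and $\rk B=v'$. The matrix $A$ acts as $M-mI$ on $\col M\subseteq\col B$. It acts as $-m$ on the orthogonal complement of $\col M$ in $\col B$, and as $-1$ on $\ker B$.
\end{proof}

\begin{pro}\label{spec}
The graph $\Gamma$ is co-edge-regular with $\mu=r\ell$ and has spectrum
\[
\{[rs-m]^1,\ [s-m]^{r(n'-1)},\ [-1]^{(t-1)n'^2},\ [-m]^{(n'-1)(n'-q)}\}.
\]
\end{pro}

\begin{proof}
The $(C,x)$-entry of $NN^\T N$ is $\sum_{C'\ni x}|C\cap C'|=sN_{Cx}+qt$. The same count within a tile gives $\ell N_0+\ell J$. So Lemma~\ref{tiling} applies, and \eqref{square} gives the value of $\mu$.
\end{proof}

In particular, $\Gamma$ is cospectral with the $t$-clique extension of a Latin square graph $LS_{q+1}(n')$.

\subsection{The coherent closure}

\begin{pro}\label{full}
The algebra $\mathcal W=\mathcal W(\Gamma)$ is the full matrix algebra.
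\end{pro}

\begin{proof}
\emph{Tiles.} By \eqref{square}, $M\in\mathcal W$, and hence $B=M-A-I\in\mathcal W$. By Lemma~\ref{conn}, the tiles are the connected components of the support of $B$. So the $(0,1)$-matrix $T$ of the relation ``same tile'' lies in $\mathcal W$.

\emph{Weights.} The $(C,C')$-entry of $NTN^\T$ is $\ell^2$ times the number of tiles meeting both lines. This number is $1$ for lines of different directions. For $L(i,a,u)$ and $L(i,a',u')$ it is $h\,\omega_{i,a}(u,u')$ if $a=a'$, and $0$ otherwise. Therefore $MTM=\ell^2\big(r(r-1)J+h\Omega\big)$, where for vertices $x,x'$ in cells $z,z'$,
\[
\Omega_{xx'}=\sum_{i:\,z_i=z'_i}\omega_{i,z_i}\big(u_i(x),u_i(x')\big).
\]
Thus $\Omega\in\mathcal W$.

\emph{Cells.} Let $Z\in\mathcal W$ mark the non-zero entries of $\Omega$, that is, the pairs for which $z$ and $z'$ agree somewhere. If $z_i\ne z_i'$, then at most $r-1$ of the $n$ words that agree with $z$ in coordinate $i$ agree with $z'$ somewhere. So two rows of $Z$ are equal exactly when their vertices lie in the same cell. These are the pairs on which $Z^2$ takes its constant diagonal value. Hence the matrix $Y$ of the relation ``same cell'' lies in $\mathcal W$.

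\emph{Lines.} For $c\in[n]$, let $\Omega_c\in\mathcal W$ mark the pairs in different cells on which $\Omega$ equals $c$. Suppose that $z\ne z'$ agree in a coordinate $i$, which is then unique. The function $u_i$ takes each value $h\ell$ times on the cell $z'$, so
\[
(\Omega_cY)_{xx'}=h\ell\cdot\#\{u'\in U:\omega_{i,z_i}(u_i(x),u')=c\}.
\]
All other entries of $\Omega_cY$ vanish. Thus the entries at $(x,x')$, for $c\in[n]$, record the profile of $(\nu_{i,z_i},u_i(x))$. By Lemma~\ref{prof}, for each line $C=L(i,a,u)$ the algebra $\mathcal W$ contains the matrix of the relation
\[
\{(x,x'):x\in C,\ z'\ne z,\ z'_i=a\}.
\]
Its non-zero rows are those indexed by $C$. Hence $\operatorname{diag}(\one_C)\in\mathcal W$.

\emph{Vertices.} Since $X$ has no repeated words, each vertex $x$ is the intersection of its $r$ lines. So $e_xe_x^\T\in\mathcal W$, and $e_xe_y^\T=e_xe_x^\T Je_ye_y^\T\in\mathcal W$ for all vertices $x,y$.
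\end{proof}

Propositions~\ref{spec} and~\ref{full} prove Theorem~\ref{main}(i). For $m=5$ the graphs have $72n^2$ vertices, valency $36n-5$ and $\mu=12$.

\section{Large graphs with bounded smallest eigenvalue}\label{sec:str}

Suppose that Theorem~\ref{structure} fails for some $m_0$, and take a sequence of counterexamples with $v\to\infty$. Since $v\le k^2+1$, also $k\to\infty$. The notation $O(\cdot)$, $o(\cdot)$ and the word \emph{bounded} refer to this sequence, uniformly over vertices and lines. We pass to subsequences, and discard finitely many graphs, without further comment. We shall show that the conclusion of the theorem holds along a subsequence.

By Theorem~\ref{YK}, either $d=v-k-1$ or $\mu$ is bounded. Suppose first that $d$ is bounded. The complement $H$ of $G$ is $d$-regular with at most four distinct eigenvalues. Its components have diameter at most three, so $H$ is disconnected. It follows that $m=d+1$ and that $H$ has exactly three distinct eigenvalues. Its components are therefore complete or strongly regular, and not all are complete. As $H$ is edge-regular, none is complete. They have the same eigenvalues and hence the same parameters. So (a) holds, with $\Lambda(G)=2$.

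From now on $\mu$ is bounded. Then $v-k-1\ge(v-\mu)/2\ge v/3$.

\subsection{Lines}

The first step is the usual clique argument of Bose and Laskar \cite{BL}; compare \cite{KGYY,O}. Put $a=\lfloor m_0^2\rfloor$. By interlacing, $G$ has no induced $K_{1,a+1}$. Call a maximal clique with more than $2a\mu$ vertices a \emph{line}, and put $Q=M-A$.

\begin{lem}\label{lines}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A vertex outside a line has at most $\mu$ neighbours on it. Two lines share at most $\mu$ vertices. Each vertex is on at most $a$ lines.
\item $Q$ is local, has bounded integer entries, and has $O(1)$ non-zero entries in each row. In particular, $\|Q\|=O(1)$.
\item If $x$ and $y$ are equal or adjacent, then $(A^2)_{xy}=\sum_{C\ni x,y}|C|+O(1)$.
\end{enumerate}
These statements remain true if lines of bounded size are discarded.
\end{lem}

\begin{proof}
A vertex outside a maximal clique has a non-neighbour in it. This gives the first two claims of (i). If $x$ were on $a+1$ lines, we could greedily choose one vertex on each, lying on none of the other $a$ lines and adjacent to no earlier choice. This would give an induced $K_{1,a+1}$.

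By Ramsey's theorem, only $O(1)$ neighbours of $x$ share no line with $x$. By (i), only $O(1)$ share more than one. This proves (ii), and (iii) follows from (i) and (ii). The last assertion is clear.
\end{proof}

\begin{lem}\label{sizes}
Every line satisfies $(|C|-\theta_1)(|C|-\theta_2)=O(k)$, and $k=O(\theta_1)$. Consequently, if $\theta_2\le\theta_1/2$, every line has size $\theta_1+O(1)$ or $\theta_2+O(1)$. If $\theta_2>\theta_1/2$, every line satisfies $k=O(|C|)$.
\end{lem}

\begin{proof}
As in \cite[Section 3]{GK}, we compare entries in
\[
A^3-\sigma_1A^2+\sigma_2A-\sigma_3I=\gamma J.
\]
Here $\sigma_1=\theta_1+\theta_2+O(1)$ and $\sigma_2=\theta_1\theta_2+O(k)$. The matrix $L=A^2-\mu J$ is local with entries $O(k)$, and $A^3=AL+\mu kJ$. At a non-adjacent pair, $AL$ is a sum of $\mu$ entries of $L$. Hence $\gamma=O(k)$.

By Lemma~\ref{lines}(i), $C$ contains an edge $xy$ that is on no other line. Then $(A^2)_{xy}=|C|+O(1)$. Apart from $O(1)$ terms, $(AL)_{xy}$ is the sum of the entries $L_{zy}=|C|+O(1)$ with $z\in C$. So $(A^3)_{xy}=|C|^2+O(k)$, which gives the first claim.

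Some line has $|C|\ge k/a-O(1)$, and for this line the first claim forces $\theta_1>|C|/2$. The remaining assertions follow.
\end{proof}

Put $\rho_i=\theta_i+m$, let $\Delta$ be the diagonal matrix of line sizes, and put $\kappa=\dim\ker N^\T$. Either $\theta_2\to\infty$ or $\theta_2$ is bounded.

\subsection{The case $\theta_2\to\infty$}

By Lemma~\ref{sizes}, the minimum line size tends to infinity.

\begin{lem}\label{linear}
We have $A+mI=M$. Thus $m\ge2$ is an integer, each vertex is on $m$ lines, and each edge is on exactly one line.
\end{lem}

\begin{proof}
Put $S=mI-Q$, so that $A+mI=M+S$. Let $u=e_x$ or $u=e_x\pm e_y$. Since $mv=\tr(A+mI)\ge\rho_2\rk(I-E_3)$, the constant diagonal of $I-E_3$ is $o(1)$. So $u'=E_3u$ satisfies $\|u'-u\|=o(1)$, and
\[
0=u'^\T(M+S)u'\ge u^\T Su+o(1).
\]
For the reverse inequality we use a form of Hoffman's limit argument \cite{H}. Put
\[
u''=u-\sum_C\frac{(Nu)_C}{|C|}\one_C.
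\]
The sum has $O(1)$ non-zero terms, so $\|u''-u\|=o(1)$. Moreover $\sum_{C'\ne C}|C\cap C'|^2\le a\mu|C|$, so $\|Nu''\|=o(1)$. Hence $0\le u''^\T(M+S)u''=u^\T Su+o(1)$.

It follows that all entries of $S$ are $o(1)$. As $Q$ is integral, $Q=rI$ for an integer $r$. There are $o(v)$ lines, so $M=A+rI$ is singular and $r=m$. Finally, $m\ge2$ because $G$ is connected and not complete.
\end{proof}

The next lemma uses the gap between $0$ and $\rho_2$ in the spectrum of $M$.

\begin{lem}\label{diag}
Put $F=M^2-\mu J$. Then $F=N^\T DN$ for a diagonal matrix $D$ with integer entries $d_C=|C|+O(1)$.
\end{lem}

\begin{proof}
The matrix $F$ is local, and its columns lie in $\col M=\col N^\T$. Fix a vertex $y$. Let $u$ be the component of $Fe_y$ orthogonal to the vectors $\one_C$ with $C\ni y$. Then $u\in\col M$, and $u$ is supported on $y$ and its neighbours. A line missing $y$ contains at most $m$ of these vertices. By Cauchy--Schwarz,
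\[
\rho_2\|u\|^2\le\|Nu\|^2=\sum_{C\not\ni y}\Big(\sum_{z\in C}u_z\Big)^2\le m^2\|u\|^2.
\]
So $u=0$, that is, $Fe_y=\sum_{C\ni y}d(C,y)\one_C$ for some numbers $d(C,y)$. For distinct $x,y\in C$, symmetry gives $d(C,x)=F_{xy}=d(C,y)$. This common value is $d_C=\lambda(x,y)+2m-\mu$, and Lemma~\ref{lines}(iii) gives the estimate.
\end{proof}

Put $W=NN^\T-D$. Its off-diagonal entries are $0$ or $1$, its diagonal entries $w_C=|C|-d_C$ are bounded integers, and
\begin{equation}\label{NWN}
N^\T WN=\mu J.
\end{equation}

\begin{lem}\label{rows}
The matrix $W$ has only $O(1)$ different rows.
\end{lem}

\begin{proof}
We first show that $v=O(|C||C'|)$ for any two distinct intersecting lines. If $\theta_2>\theta_1/2$, this follows from Lemma~\ref{sizes} and $v\le k^2+1$.

Otherwise, say that a line has type $i$ if its size is $\theta_i+O(1)$. Consider the local matrices $K_1=(F-\rho_2M)/(\rho_1-\rho_2)$ and $K_2=M-K_1$ in $\mathcal A$. On an edge, $K_i$ equals $1+o(1)$ if the line of the edge has type $i$, and $o(1)$ otherwise. For non-adjacent $x,y$, the entry $(K_iK_j)_{xy}$ therefore differs by $o(1)$ from the number of paths $xzy$ whose edges have types $i$ and $j$. By \eqref{const}, this number is independent of $x$ and $y$. If $C$ and $C'$ meet and have types $i$ and $j$, it is positive, as we see by taking non-adjacent $x\in C$ and $y\in C'$. Counting such paths from one vertex gives $v-k-1=O(|C||C'|)$, as required.

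The matrix $\Delta^{-1/2}NN^\T\Delta^{-1/2}-I$ has eigenvalue $-1$ with multiplicity $\kappa$. Taking the trace of its square gives
\[
\kappa\le\sum_{C\ne C',\ C\cap C'\ne\varnothing}\frac1{|C||C'|}\le m^2v\cdot O(1/v)=O(1).
\]
By \eqref{NWN}, $\rk W\le2\kappa+1$. A row of $W$ is determined by its entries in $\rk W$ fixed columns, and these entries are bounded integers.
\end{proof}

Call a line $C$ \emph{ordinary} if another line $C'$ has the same row in $W$. All but $O(1)$ lines are ordinary. For such $C,C'$ we have $w_C=W_{CC'}=w_{C'}\in\{0,1\}$. The row sum is $(m-1)|C|+w_C$, so $|C|=|C'|$ and $d_C=d_{C'}$. Then $\one_C-\one_{C'}$ is an eigenvector of $M$ with eigenvalue $d_C>0$, and it is orthogonal to $\one$. Hence $d_C\in\{\rho_1,\rho_2\}$.

\begin{lem}\label{all}
Every line has $d_C\in\{\rho_1,\rho_2\}$, and all columns of $WN$ are equal.
\end{lem}

\begin{proof}
The matrix $M(M-\rho_1I)(M-\rho_2I)$ is a multiple of $J$. Hence so is $MF-(\rho_1+\rho_2)F+\rho_1\rho_2M$. Since $MF=N^\T(D+W)DN$, we obtain
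\[
N^\T WDN=cJ-N^\T(D-\rho_1I)(D-\rho_2I)N
\]
for some $c$. For vertices $x,y$, put $\xi=N(e_x-e_y)$ and $\zeta=W\xi$. By \eqref{NWN}, $N^\T\zeta=0$, so $W\zeta=-D\zeta$. Therefore
\begin{equation}\label{norm}
\|\zeta\|^2=-\xi^\T DW\xi=\sum_C(d_C-\rho_1)(d_C-\rho_2),
\end{equation}
where the sum is over the lines containing exactly one of $x,y$. Thus the first assertion implies the second.

Suppose that $d_C\notin\{\rho_1,\rho_2\}$. Choose $x\in C$ whose other lines are ordinary, and $y$ all of whose lines are ordinary. By \eqref{const}, $F_{xx}=F_{yy}$. So $d_C=\rho_2+j(\rho_1-\rho_2)$ for an integer $j\notin\{0,1\}$.

The vector $\one_C-(|C|/v)\one$ lies in $\col(E_1+E_2)$. Its Rayleigh quotient for $M$ is $|C|+m-1-\bar g$, where $\bar g\le m$ is the average number of neighbours on $C$ of an outside vertex. Hence $\rho_2-O(1)\le d_C\le\rho_1+O(1)$. As $j\notin\{0,1\}$, this forces $\rho_1-\rho_2=O(1)$.

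By \eqref{norm}, the integer vector $\zeta$ is now non-zero and has bounded norm, hence bounded support. A line in its support has a vertex on no other line of the support. This contradicts $N^\T\zeta=0$.
\end{proof}

\begin{pro}
If $\theta_2\to\infty$, then $\Lambda(G)=2$ and \textup{(b)} or \textup{(c)} holds.
\end{pro}

\begin{proof}
Lemma~\ref{all} gives $\Lambda(G)=2$. It also shows that row $C$ of $WN$ is constant. Evaluating at a vertex of $C$, we find that its value is $w_C+m-1$. Thus $M\one_C=d_C\one_C+(w_C+m-1)\one$, and $\one_C-(|C|/v)\one$ is an eigenvector of $M$ for $d_C$.

Now say that $C$ has type $i$ if $d_C=\rho_i$. Both types occur. For lines of different types, orthogonality gives $|C\cap C'|=|C||C'|/v$. So such lines meet, the lines of type $i$ have a common size $s_i$, and $s_1s_2=v$. Since $F$ has constant diagonal, the number $r_i$ of lines of type $i$ through a vertex is constant. There are $r_is_{3-i}\to\infty$ lines of type $i$. So one of them is ordinary, and $w_i=s_i-\rho_i\in\{0,1\}$.

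Let $C$ have type $i$ and let $x\notin C$. Exactly $w_i+m-1$ lines through $x$ meet $C$, and $r_i-1+w_i$ of them have type $i$. Summing over $x\notin C$ and dividing by $s_i$ gives
\[
(s_{3-i}-1)(r_i-1+w_i)=(r_i-1)(s_i-1).
\]
If $w_1=w_2=0$, then $s_1\ne s_2$. So $r_1=r_2=1$, and (b) holds.

If $w_i=1$, then $r_i\ge2$ and $s_i>s_{3-i}$. The equation for the other type then forces $w_{3-i}=0$ and $r_{3-i}=1$. Moreover, any two lines of type $i$ meet. Taking these lines as points and the vertices as blocks gives a Steiner system with block size $m-1$. The lines of the other type form a resolution of it, so (c) holds.
\end{proof}

\subsection{The case of bounded $\theta_2$}

By Lemma~\ref{sizes}, each line has size $\theta_1+O(1)$ or $O(1)$. We discard the latter lines, and redefine $N,M,Q,\Delta,\kappa$ accordingly. By Lemma~\ref{lines}(iii), each vertex is on the same number $r\ge1$ of lines, and $k=r\theta_1+O(1)$. Define the local matrix
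\[
K=\frac{\theta_1\big((A-\theta_2I)(A-\theta_3I)-\mu J\big)}{(\theta_1-\theta_2)(\theta_1-\theta_3)}=k'E_0+\theta_1E_1.
\]
Lemma~\ref{lines}(iii) gives $K=M+Y$, where $Y$ is local with entries $O(1/k)$. Taking row sums, we get $k'=k+O(1)$. Also
\begin{equation}\label{QY}
Q+Y=K-A=(k'-k)E_0-\theta_2E_2-\theta_3E_3.
\end{equation}

\begin{lem}\label{quad}
The matrix $Q$ has at most two distinct eigenvalues.
\end{lem}

\begin{proof}
By \eqref{QY}, $(Q+Y+\theta_2I)(Q+Y+\theta_3I)=\theta_2\theta_3E_1+O(1)E_0$. The entries of $E_1$ are bounded in absolute value by its constant diagonal, which is at most $m/\rho_1=O(1/k)$. The entries of $QY$, $YQ$ and $Y^2$ are also $O(1/k)$.

We may assume that $\theta_2\to\eta_2$ and $\theta_3\to\eta_3$. Then the entries of $(Q+\eta_2I)(Q+\eta_3I)$ are $o(1)$. They lie in a fixed finite set, because $Q$ and $Q^2$ have bounded integer entries. So they vanish.
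\end{proof}

\begin{pro}
If $r=1$, then \textup{(b)} holds.
\end{pro}

\begin{proof}
The lines partition the vertex set, and $I-Q$ is the adjacency matrix of the graph $H$ of edges between different lines. By Lemma~\ref{quad}, $H$ is a disjoint union of cliques of equal size. Each of them meets each line at most once. The only possible common neighbours of non-adjacent $x\in C$ and $y\in C'$ are an $H$-neighbour of $x$ on $C'$ and an $H$-neighbour of $y$ on $C$. So $\mu\le2$.

Suppose that $\mu=1$, and take an $H$-edge $xx'$ with $x\in C$ and $x'\in C'$. Then no other $H$-edge joins $C$ to $C'$. So a vertex of $C\setminus\{x\}$ and a vertex of $C'\setminus\{x'\}$ have no common neighbour, a contradiction. Hence $\mu=2$, and every clique of $H$ meets every line. Thus $G$ is a grid. Its sides are unequal because it has four eigenvalues.
\end{proof}

Assume from now on that $r\ge2$. Each line $C$ meets at least $|C|/\mu$ other lines. Counting incidences and using $v\le k^2+1$, we see that the number $b$ of lines has order $k$ and that $v$ has order $k^2$.

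\begin{lem}\label{S}
The number $m$ is an integer with $m\ge r$, and $S=mI-Q$ satisfies $NS=0$ and $S^2=(m-1)S$.
\end{lem}

\begin{proof}
By \eqref{QY}, $(Q+Y)K=(k'-k)k'E_0$ has entries $o(1)$. At a non-adjacent pair $x,y$, this product of local matrices is a sum of $\mu$ terms and equals $(QM)_{xy}+o(1)$. By integrality,
\[
0=(QM)_{xy}=\sum_{C\ni y}(Q\one_C)_x.
\]
For fixed $x$, only $O(1)$ lines $C'$ have $(Q\one_{C'})_x\ne0$. Given $C\not\ni x$, choose $y\in C$ non-adjacent to $x$ and on none of these lines other than $C$. We get $(Q\one_C)_x=0$. So $Q\one_C$ is supported on $C$.

It follows that $(QM)_{xx}=\sum_C(Q\one_C)_x=r(Q\one)_x$. On the other hand, $M=Q+A$ gives $(QM)_{xx}=(Q^2)_{xx}+(Q\one)_x-r$. Therefore
\begin{equation}\label{rowsum}
(Q^2)_{xx}=(r-1)(Q\one)_x+r.
\end{equation}
The left side is constant by Lemma~\ref{quad}. So $Q\one=m'\one$ for a bounded integer $m'$. Since $(Q^2)_{xx}\ge r^2$, we have $m'\ge r$, with equality only if $Q=rI$. If $m'>r$, let $c$ be the other eigenvalue of $Q$. Then $(Q^2)_{xx}=(m'+c)r-m'c$, and \eqref{rowsum} gives $c=1$. In both cases $S'=m'I-Q$ satisfies $(Q-I)S'=0$ and $S'^2=(m'-1)S'$. In particular, $S'$ is positive semidefinite.

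The vector $u=S'\one_C$ is supported on $C$, and $(Q-I)u=0$. On $C\times C$ we have
\[
Q-I=M-J=\sum_{C'\ne C}\one_{C\cap C'}\one_{C\cap C'}^\T.
\]
So $u$ is orthogonal to each $\one_{C\cap C'}$, and hence to their sum $(r-1)\one_C$. Thus $\one_C^\T S'\one_C=0$, and $S'\one_C=0$.

Finally, $A+m'I=M+S'$ is positive semidefinite. It is singular, because $\rk M=o(v)$ and $\rk S'=v(m'-r)/(m'-1)$ with $r\ge2$. So $m'=m$.
\end{proof}

\begin{lem}\label{P}
We have $\theta_2=-1$, $m>r$ and $\kappa=O(1)$. The non-zero eigenvalues of $M$ are $k+m$, which is simple, and $\rho_1$.
\end{lem}

\begin{proof}
Recall that $A+mI=M+S$ and $MS=0$. If $S\ne0$, then $m-1$ is a bounded positive eigenvalue of $A+mI$, so it equals $\rho_2$. Whether or not $S=0$, we therefore have $E_2=P+S/(m-1)$, where $P$ is the projection onto $\ker(M-\rho_2I)$. It remains to bound $\kappa$ and to show that $P=0$.

The matrix $W_0=NN^\T-\Delta$ has bounded entries and order $O(k)$, so $\tr W_0^2=O(k^2)$. On the sum of the eigenspaces of $NN^\T$ for $0$ and $\rho_2$, we have $\|W_0\xi\|\ge(\theta_1-O(1))\|\xi\|$. Hence $\kappa+\rk P=O(1)$.

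Since $S$ is local with constant diagonal, \eqref{const} shows that $P$ has a constant value $p$ on the diagonal and a constant value $p'$ on non-adjacent pairs. The graph has a coclique of size at least $v/(k+1)\to\infty$. On it, $P$ restricts to $(p-p')I+p'J$. The bound on $\rk P$ forces $p=p'$. So non-adjacent vertices have equal columns in $P$. Any two vertices have a common non-neighbour, so all columns are equal. As $P\one=0$, we get $P=0$.
\end{proof}

\begin{pro}
If $r\ge2$, then the lines form an $r$-geometry, and \textup{(d)} holds.
\end{pro}

\begin{proof}
Write $\rho=\rho_1$. By Lemmas~\ref{S} and~\ref{P},
\[
(A+mI)\one_C=M\one_C=\rho\one_C+g_C\one,\qquad g_C=(k+m-\rho)|C|/v.
\]
At a vertex of $C$ this reads $|C|-1+m=\rho+g_C$. So all lines have the same size $s$, and $g=g_C$ is constant. It is the number of neighbours on $C$ of an outside vertex, hence a bounded positive integer. We have $NN^\T N=\rho N+gJ$ and $k+m=rs$. Also $w=s-\rho=g-(m-1)$ is a bounded integer.

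The column sums in $NN^\T N=\rho N+gJ$ give $bg=r(rs-\rho)$. The trace of $NN^\T-\rho I$ gives $bw=rs-\rho-\kappa\rho$. Eliminating $b$ and $s$, we obtain
\[
(g-rw)\big((r-1)\rho+rw\big)=\kappa g\rho.
\]
Here $\rho\to\infty$, while the other quantities are bounded integers. Therefore
\[
(r-1)(g-rw)=\kappa g,\qquad w(g-rw)=0.
\]
If $g=rw$, then $\kappa=0$ and $m-1=(r-1)w$. In this case $NN^\T=\rho I+wJ$, which is (S). Otherwise $w=0$ and $\kappa=r-1$, which is (L).
\end{proof}

With Lemma~\ref{level}, this establishes the conclusion in every case and proves Theorem~\ref{structure}.

\section{Applications to small values of $m$}\label{sec:app}

\begin{pro}\label{small}
If $G$ has an $r$-geometry with $r\ge3$, then $m\ge5$ and $m\notin\{6,8\}$.
\end{pro}

\begin{proof}
Since $3\le r<m$ and $r(m-r)$ is even, we have $m\ge5$. Suppose that $m\in\{6,8\}$, and put $\ell=m-1$. Then $(\ell,r)$ is $(5,4)$, $(7,4)$ or $(7,6)$. In each case $r-1$ does not divide $\ell$, so (L) holds.

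Let $b$ be the number of lines, and put $\beta=\ell/r$. The column sums in (L) give $s=b\beta/(r-1)$. On $\one^\perp$, the matrix $NN^\T$ has eigenvalues $s$ and $0$. Hence
\[
W:=NN^\T-sI=\beta J-sP,
\]
where $P$ is the projection onto $\ker N^\T$. Write $sP$ as the Gram matrix of vectors $p_C\in\mathbb R^{r-1}$. Since $W$ has zero diagonal, we have
\[
\|p_C\|^2=\beta,\qquad\sum_{C\ni x}p_C=0,\qquad\sum_Cp_C=0,\qquad\sum_Cp_Cp_C^\T=sI.
\]
Each $W_{CC'}=\beta-\langle p_C,p_{C'}\rangle=\frac12\|p_C-p_{C'}\|^2$ is an integer between $0$ and $2\beta$.

Let $r=4$, and let $C_1,\dots,C_4$ be the lines through a vertex. For $i=2,3,4$, the numbers $\|p_{C_1}+p_{C_i}\|^2=\ell-2W_{C_1C_i}$ are odd positive integers with sum $\ell<9$. So one of the vectors $y=p_{C_1}+p_{C_i}$ has norm $1$. For every line $C$ we have $\langle p_C,y\rangle\in\ell/2+\mathbb Z$ and $|\langle p_C,y\rangle|\le\sqrt\beta<3/2$. Thus $s=\sum_C\langle p_C,y\rangle^2=b/4$. This contradicts $s=b\ell/12$.

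Let $(\ell,r)=(7,6)$. Then $W$ has entries $0,1,2$. Let $n_j$ count the entries equal to $j$ in a given row. We have
\[
n_0+n_1+n_2=b,\qquad n_1+2n_2=b\beta=\tfrac76b,\qquad n_1+4n_2=b\beta^2+s\beta=\tfrac{49}{30}b.
\]
So $n_0=b/15$ and $n_2=7b/30$ in every row. Thus each class of lines with equal vectors has size $b/15$. But the $n_2$ lines form a union of classes, whereas $n_2/n_0=7/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Theorem~\ref{structure}, only finitely many graphs in $\mathcal G$ have non-integral smallest eigenvalue above a given bound. By the same theorem and Lemmas~\ref{two} and~\ref{level}, a sufficiently large graph has coherent rank $4$ unless it has an $r$-geometry with $r\ge3$. Proposition~\ref{small} excludes this for $m<5$ and for $m\in\{6,8\}$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The graphs of \cite{DGK} with parameter $q$ have $k/\theta_1\to q+1$ and $\lambda$-level at least $q+2$. When they are large, they therefore have a $(q+1)$-geometry. By Lemma~\ref{level}, their $\lambda$-level is exactly $q+2$.

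Case (d) of Theorem~\ref{structure} is a structural description and not a list. It contains graphs that are not cospectral with any clique extension. For an example, take six coordinates $(i,\pm)$ with $i\in\mathbb Z_3$, and form twelve partial words as follows. For $i\in\mathbb Z_3$ and $\alpha,\gamma\in\F_2$, put $\alpha,\alpha$ in coordinates $(i,+),(i,-)$, put $\gamma,\gamma+1$ in coordinates $(i+1,+),(i+1,-)$, and leave the other two blank. Take a net $\mathcal N$ of large order $n$ on the same six coordinates. The vertices are the pairs $(z,\xi)$ with $z\in\mathcal N$ and $\xi$ a partial word, and a tile is given by fixing $z$. A line is given by a coordinate $\delta$ and values for $z_\delta$ and $\xi_\delta$.

Two lines in different coordinates meet twice if these coordinates are $(i,+)$ and $(i,-)$, and once otherwise. Hence Lemma~\ref{tiling} applies with $r=\ell=4$ and $s=4n$. The resulting graph lies in $\mathcal G$ and has smallest eigenvalue $-5$. Its eigenvalue $-1$ has multiplicity $v/4$, whereas a proper clique extension would have multiplicity at least $v/2$.

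In this example $r-1$ does not divide $m-1$. So a divisibility argument alone cannot dispose of the remaining case, in which $m-1\ge11$ is prime. By Theorem~\ref{structure}, a large graph of coherent rank greater than four with such an $m$ must have an $r$-geometry of type (L) with $r\ge4$ even. We do not know whether one exists. The first open smallest eigenvalue is $-12$. It would also be useful to have an explicit value for $v_0$, which our argument does not provide.

\begin{thebibliography}{99}
\bibitem{BL} R. C. Bose and R. Laskar, A characterization of tetrahedral graphs, \emph{J. Combin. Theory} 3 (1967), 366--385.
\bibitem{BSS} R. C. Bose, S. S. Shrikhande and N. M. Singhi, Edge regular multigraphs and partial geometric designs with an application to the embedding of quasi-residual designs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Tomo I, Accad. Naz. Lincei, Rome, 1976, 49--81.
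\bibitem{vD} E. R. van Dam, Three-class association schemes, \emph{J. Algebraic Combin.} 10 (1999), 69--107.
\bibitem{DGK} E. R. van Dam, H.-J. Ge and J. H. Koolen, Co-edge-regular graphs with four eigenvalues and unbounded coherent rank, arXiv:2606.19981 (2026).
\bibitem{GK} H.-J. Ge and J. H. Koolen, On co-edge-regular graphs with 4 distinct eigenvalues, \emph{Electron. J. Combin.} 32(3) (2025), \#P3.55.
\bibitem{HT} W. H. Haemers and V. D. Tonchev, Spreads in strongly regular graphs, \emph{Des. Codes Cryptogr.} 8 (1996), 145--157.
\bibitem{H} A. J. Hoffman, On graphs whose least eigenvalue exceeds $-1-\sqrt2$, \emph{Linear Algebra Appl.} 16 (1977), 153--165.
\bibitem{KGYY} J. H. Koolen, B. Gebremichel, J. Y. Yang and Q. Yang, Sesqui-regular graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.} 668 (2023), 1--10.
\bibitem{N79} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math.} 33 (1979), 392--400.
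\bibitem{N80} A. Neumaier, $t\frac12$-designs, \emph{J. Combin. Theory Ser. A} 28 (1980), 226--248.
\bibitem{O} S. O, Co-edge-regular graphs with two $\lambda$-values and four distinct eigenvalues, arXiv:2611.21664 (2026).
\bibitem{TKX} Y.-Y. Tan, J. H. Koolen and Z.-J. Xia, A spectral characterization of the $s$-clique extension of the triangular graphs, \emph{Discuss. Math. Graph Theory} 40 (2020), 663--676.
\bibitem{YK} J. Y. Yang and J. H. Koolen, On the order of regular graphs with fixed second largest eigenvalue, \emph{Linear Algebra Appl.} 610 (2021), 29--39.
\end{thebibliography}

\end{document}
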